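\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{How and where solutions of nonautonomous\\ degenerate logistic equations grow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We study the equation $u_t-\Delta u=\lambda u-n(t,x)u^\rho$ in a bounded domain when $n$ vanishes on a moving refuge $K(t)$. The refuge is connected and piecewise smooth, it may deform and jump, and no recurrence in time is assumed. If $n$ is comparable to $\dist(x,K(t))^\alpha$, every positive solution satisfies, at all times,
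$$\|u(t)\|_\infty\asymp\Gamma(t)\Big(1+\int_0^t\Gamma(s)^{-\theta}ds\Big)^{1/\theta},\qquad \theta=\frac{\rho-1}{\rho+1+\alpha},$$
where $\Gamma(t)$ is the size of the solution of the linear Dirichlet problem in the refuge. We prove that the grow-up set is exactly $K(t)$, identify the limiting profiles, and show that the initial datum is forgotten if and only if the integral diverges. For smooth refuges we also find the exact constant in the rate.\par}

\section{Introduction}

This paper is concerned with the size and the shape, for large times, of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t-\Delta u=\lambda u-n(t,x)u^\rho,& x\in\Omega,\ t>0,\\
u=0,& x\in\partial\Omega,\ t>0,\\
u(0,x)=u_0(x)\ge0,& x\in\Omega .
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded smooth domain, $\rho>1$, $0\not\equiv u_0\in L^\infty(\Omega)$, and $n\geq 0$ is bounded. At time $t$ the coefficient $n$ vanishes on a compact set $K(t)$. In population dynamics $u$ is the density of a species and $K(t)$ is a refuge, where the species does not suffer from crowding.

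The autonomous case is classical. Write $\lambda_1^D$ for the first Dirichlet eigenvalue of $-\Delta$ in $D$, and let $K(t)\equiv\overline D$ with $D$ smooth. For $\lambda_1^\Omega<\lambda<\lambda_1^D$ the solutions converge to an equilibrium. For $\lambda\ge\lambda_1^D$ they tend to infinity in the refuge, and outside it they approach a solution with infinite boundary values. The resulting limit is called a metasolution. See \cite{DH,DY,LG}, see \cite{GGLS} for the blow-up of the equilibria as $\lambda\uparrow\lambda_1^D$, and see \cite{APR} for arbitrary compact refuges. For time periodic $n$, Du and Peng \cite{DP1,DP2} found the threshold and the limiting patterns for refuges made of cylinders. Periodic solutions for general periodic weights are studied in \cite{AAL,DZ}.

Arrieta, Molina-Rodr\'iguez and Santos \cite{AMS} began the study of refuges with a general motion. They gave sufficient conditions for boundedness and for unboundedness, and showed that the speed of the refuge matters as well as its shape. They left open how and where the unbounded solutions grow, expecting the grow-up set to move, and they asked for the structure of the attracting sets. The generalized principal eigenvalues of \cite{BNR} decide persistence for general time dependence, but the nonlinear results there need saturation in all of $\Omega$, which excludes a refuge.

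We answer these questions for connected, piecewise smooth refuges that move with bounded speed and may jump, provided that the positions before and after a jump overlap. The time dependence is otherwise arbitrary. Let $\Phi$ solve the linear equation $\Phi_t-\Delta\Phi=\lambda\Phi$ inside the refuge, with zero boundary values and $\Phi(0)=1$, and let $\Gamma(t)=\|\Phi(t)\|_\infty$. If $n$ is comparable to $\dist(x,K(t))^\alpha$ and $\lambda>\lambda_1^\Omega$, our main result is
\begin{equation}\label{law}
\|u(t)\|_\infty\asymp\Gamma(t)\Big(1+\int_0^t\Gamma(s)^{-\theta}\,ds\Big)^{1/\theta}\quad\text{for all }t\ge0,\qquad \theta=\frac{\rho-1}{\rho+1+\alpha}.
\end{equation}
One formula thus covers bounded solutions, exponential and algebraic grow-up, and solutions that return to a bounded set between larger and larger bursts.

The reason for \eqref{law} is as follows. A population of size $M$ overflows the refuge by a layer of width $M^{-\theta}$, and part of this overflow returns. This adds a term of order $M^{1-\theta}$ to the linear growth, so $M$ obeys a Bernoulli equation with a positive sublinear term. Our task is to prove this with constants that do not depend on time.

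The contents of the paper are as follows.

Section \ref{s2} contains the assumptions and the preliminary estimates. The linear theory rests on the Harnack inequality for quotients of H\'uska, Pol\'a\v cik and Safonov \cite{HPS}.

In Section \ref{s3} we prove \eqref{law}, together with a version for weights comparable to any increasing function $\nu$ of the distance, see Theorem \ref{T1}. We then give examples. In one of them, the same refuge and the same $\lambda$ give $\|u(t)\|_\infty\to\infty$ for some exponents $\rho$ and not for others.

In Section \ref{s4} we show that the grow-up set is exactly $K(t)$ and that large solutions have the shape of $\Phi$. In the absence of jumps, they approach outside the refuge a nonautonomous metasolution that does not depend on $u_0$. See Theorem \ref{T2}.

In Section \ref{s5} we describe what attracts the solutions. If $\int^\infty\Gamma^{-\theta}=\infty$, all of them are asymptotic to a single trajectory, in relative norm. Otherwise there is a continuum of different behaviors. See Theorem \ref{T3}.

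In Section \ref{s6} we compute the exact constant in \eqref{law} for smooth refuges, see Theorem \ref{T4}. In particular, autonomous solutions with $\lambda=\lambda_1^D$ grow like an explicit multiple of $t^{1/\theta}$. We have not found even this special case in the literature.

Our geometric assumptions are stronger than those of \cite{AMS}. We do not treat refuges that split, merge or touch $\partial\Omega$, nor arbitrary compact sets.

\section{Preliminaries}\label{s2}

\subsection{Assumptions and notation}

We always take $\lambda>\lambda_1^\Omega$, since otherwise the solutions are bounded by comparison with the linear equation. We denote by $\varphi_1$ a positive first eigenfunction in $\Omega$, and we put $d=d(t,x)=\dist(x,K(t))$. In the following assumptions $r_0$ is a small positive number.

\begin{assumption}[\bf K]
There are times $0=s_0<s_1<\dots$, called jumps, with $s_{k+1}-s_k\ge r_0$, such that
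$$K(t)=\overline{D(t)},\qquad D(t)=h_k(t,E_k)\quad\text{for }s_k<t\le s_{k+1}.$$
If there are finitely many $s_k$, the last interval is unbounded. Moreover:
\begin{itemize}
\item The sets $E_k$ belong to a finite family of connected Lipschitz domains, compactly contained in a ball $\mathcal B$. Each has a smooth boundary near at least one boundary point.
\item The maps $h_k:[s_k,s_{k+1}]\times\mathcal B\to\R^N$ have derivatives of orders one to three bounded by $1/r_0$, and $|h_k(t,y)-h_k(t,y')|\ge r_0|y-y'|$.
\item For every $t>0$, $\dist(K(t),\R^N\setminus\Omega)\ge r_0$ and $D(t)\cap D(t+)$ contains a ball of radius $r_0$. Here $D(t+)=h_k(t,E_k)$ for $s_k\le t<s_{k+1}$.
\end{itemize}
\end{assumption}

\begin{assumption}[\bf N]
We have $n=0$ on $K(t)$ and $r_0\nu(d)\le n\le\nu(d)/r_0$ outside $K(t)$, where $\nu:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing.
\end{assumption}

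Both are assumed throughout. We say that {\bf(P)} holds if $\nu(d)=d^\alpha$ with $\alpha\ge0$. We say that there are no jumps if $s_0$ is the only $s_k$.

Two functions describe the layer around the refuge. We put
$$H(\delta)=\big(\delta^2\nu(\delta)\big)^{-1/(\rho-1)},\qquad\text{and define $\ell(M)$ by}\qquad H(\ell(M))=M\ell(M).$$
As $M\uparrow\infty$ we have $\ell(M)\downarrow0$ and $M\ell(M)\uparrow\infty$. Hence $\ell(M)/A\le\ell(AM)\le\ell(M)$ for $A\ge1$. Under (P),
$$H(\delta)=\delta^{-\beta},\qquad \beta=\frac{2+\alpha}{\rho-1},\qquad \ell(M)=M^{-\theta}.$$

We fix a grid $0=t_0<t_1<\dots$ that contains all the jumps, with $r_0/2\le t_{j+1}-t_j\le r_0$. A subscript $j$ on a function of time denotes its value at $t_j$. We let $B_j$ be a ball of radius $r_0/2$ whose double lies in $D(t_j)\cap D(t_j+)$. We also fix an arbitrary $\tau\in(0,r_0/4]$, and call a time $t$ \emph{regular} if there is no jump in $(t-\tau,t)$. The times $t_j$, $j\geq1$, are regular. An interval $(s,t)$ is \emph{short} if it contains no jump and $t-s\le2r_0$.

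We write $Q_r(t,x)=(t-r^2,t]\times B(x,r)$, and $\langle\cdot,\cdot\rangle$ is the product of $L^2(\Omega)$. The letters $c,C$ denote positive constants independent of time, and $f\asymp g$ means $cg\le f\le Cg$. The constants in Lemmas \ref{KO}--\ref{enl} and \ref{up} do not depend on the solution; elsewhere they may. On short intervals they are uniform as long as $t-s$ is bounded below.

\subsection{Comparison and local estimates}

Solutions of \eqref{eq} are global and positive, and they obey the comparison principle, see \cite{AMS}. Sums of solutions, and multiples by a factor $\mu\ge1$, are supersolutions. If $u,v$ are solutions, then $u$ and $|u-v|$ are subsolutions of $w_t-\Delta w=\lambda w$ in $\Omega$. Writing $M(t)=\|u(t)\|_\infty$, we get
\begin{equation}\label{basic}
M(t)\le e^{\lambda(t-s)}M(s)\quad(t\ge s),\qquad M_{j+1}\le C\|u_j\|_{L^1}.
\end{equation}
Small multiples of $\varphi_1$ are subsolutions of \eqref{eq}. By Hopf's lemma, therefore,
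\begin{equation}\label{pers}
u(t)\ge c\varphi_1\qquad(t\ge t_1).
\end{equation}

The first lemma is a scaled form of the Keller--Osserman type bound used in \cite[Section 5]{AMS}.

\begin{lemma}\label{KO}
Let $\delta$ be small, let $(t-\delta^2,t)$ contain no jump, and let $v\ge0$ solve the equation and the boundary condition in \eqref{eq} on this interval. If $d(t,x)\ge3\delta$, then $v(t,x)\le CH(\delta)$.
\end{lemma}

\begin{proof}
The function $d$ is Lipschitz in $(t,x)$ between jumps, so $n\ge c\nu(\delta)$ in $Q_\delta(t,x)\cap(\R\times\Omega)$. Rescale $Q_\delta(t,x)$ to $(0,1]\times B(0,1)$. Then $w=v/H(\delta)$ satisfies $w_s-\Delta w\le\lambda\delta^2w-cw^\rho$. For large $A$, the functions $As^{-1/(\rho-1)}$ and $A(1-|y|^2)^{-2/(\rho-1)}$ are supersolutions. So is their sum, which is infinite on the parabolic boundary. Hence $w(1,0)\le2A$.
\end{proof}

The next lemma says that absorption reduces the ratio of two solutions.

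\begin{lemma}\label{imp}
Let $v,w\ge0$ solve the equation in \eqref{eq}, with $w\le\mu v$ and $1\le\mu\le A$. Then $z=\mu v-w$ satisfies
\begin{equation}\label{zineq}
z_t-\Delta z+\rho A^{\rho-1}nv^{\rho-1}z\ge(\rho-1)(\mu-1)\,nv^\rho .
\end{equation}
Suppose this holds in a cylinder $Q_r(t,x)$, in which $L/A\le v\le AL$ and $nL^{\rho-1}\le Ar^{-2}$ for some $L>0$. Suppose also that $nL^{\rho-1}\ge r^{-2}/A$ on $(t-r^2,t)\times B'$, for a ball $B'\subset B(x,r)$ of radius $r/A$. Then $z(t,x)\ge c(\mu-1)v(t,x)$, with $c=c(A,N,\rho)$.
\end{lemma}

\begin{proof}
We have $z_t-\Delta z=\lambda z+(\mu^\rho-\mu)nv^\rho-n\big((\mu v)^\rho-w^\rho\big)$, and \eqref{zineq} follows by convexity. Under the further hypotheses, $z_t-\Delta z+Cr^{-2}z\ge c(\mu-1)Lr^{-2}\chi_{B'}$. Rescale and use the positivity of the Dirichlet heat kernel of the unit ball.
\end{proof}

\subsection{The linear problem in the refuge}

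Let $U(t,s)$ be the solution operator of
\begin{equation}\label{lin}
w_t-\Delta w=\lambda w\ \text{ in }D(t),\qquad w=0\ \text{ on }\partial D(t).
\end{equation}
Solutions are extended by zero outside $D(t)$. At the initial time and at each jump they are restricted to $D(t+)$. Any nonnegative function $w$ that solves the differential equation in the refuge satisfies $w(t)\ge U(t,s)w(s)$. This applies to solutions of \eqref{eq} and to differences of ordered solutions. We set
$$\Phi(t)=U(t,0)1,\qquad\Gamma(t)=\|\Phi(t)\|_\infty,\qquad U_j=U(t_{j+1},t_j),\qquad p_j=U_j1,\qquad q_j=U_j^*1 .$$

Between jumps, the change of variables $x=h(t,y)$, with $h=h_k$, turns \eqref{lin} into a Dirichlet problem in the fixed domain $E=E_k$:
\begin{equation}\label{pull}
w_t=\operatorname{div}(\mathsf A\nabla w)+\mathsf B\cdot\nabla w+\lambda w,\quad \mathsf A=(Dh)^{-1}(Dh)^{-T},\quad \mathsf B=\mathsf A\nabla\log|\det Dh|+(Dh)^{-1}h_t .
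\end{equation}
The coefficients are uniformly bounded and uniformly parabolic. The adjoint of $U(t,s)$ is an operator of the same kind, for the motion reversed in time.

Let $\xi=\xi(t,x)=\dist(x,\R^N\setminus D(t))$. For each $E$, fix a relatively open piece of $\partial E$ compactly contained in its smooth part, and let $\Sigma(t)\subset\partial D(t)$ be its image. ``Near $\Sigma(t)$'' means within a fixed small distance of it.

\begin{lemma}\label{std}
There are $\sigma\in(0,1]$ and $\kappa\ge1$ such that the following holds on every short interval $(s,t)$.
\begin{itemize}
\item[(a)] $U(t,s)1\le C\xi^\sigma$, and $U(t,s)1\le C\xi$ near $\Sigma(t)$.
\item[(b)] If $B$ has radius $r_0/2$ and its double lies in $D(s+)$, then $U(t,s)\chi_B\ge c\xi^\kappa$, and $U(t,s)\chi_B\ge c\xi$ near $\Sigma(t)$.
\item[(c)] If $w\ge0$ solves $w_t-\Delta w=\lambda w$ in the refuge and $w\ge1$ on $\Sigma(t')$ for all $t'\in(s,t)$, then $w(t)\ge c$ where $\xi\ge r_0/2$.
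\item[(d)] Any two positive solutions $w_1,w_2$ of \eqref{lin} on $(s,t]$ satisfy
$$\sup_{D(t)}\frac{w_1(t)}{w_2(t)}\le C\inf_{D(t)}\frac{w_1(t)}{w_2(t)}.$$
\end{itemize}
\end{lemma}

\begin{proof}
These are known facts for \eqref{pull} in a Lipschitz cylinder. Part (a) is the boundary H\"older estimate, with an exterior ball barrier at the smooth piece. Part (b) follows from Harnack's inequality along a chain of $O(1+|\log\xi|)$ cylinders in an interior cone, and from Hopf's lemma at the smooth piece. Part (c) follows from a barrier at the smooth piece and Harnack's inequality. See \cite{Lie}. Part (d) is the Harnack inequality for quotients in \cite[Section 2]{HPS}. It holds for bounded measurable coefficients in a bounded Lipschitz domain. Its constant depends only on the domain, the bounds on the coefficients, the parabolicity constant and a lower bound for $t-s$.
\end{proof}

We now extend the exponential separation of \cite{HPS} across the jumps, by Doeblin's argument.

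\begin{lemma}\label{floq}
We have $\Gamma(t)\asymp\Gamma_j$ on $[t_j,t_{j+1}]$. There is a function $\psi\ge0$ with $U(t,s)^*\psi(t)=\psi(s)$ and $\langle\Phi(t),\psi(t)\rangle=1$, and there is $\gamma>0$, such that for $j>i\ge1$ and $0\le f\in L^\infty$,
\begin{gather}
\psi_i\asymp q_i/\Gamma_i,\qquad U(t_j,t_i)f\asymp\langle f,\psi_i\rangle\Phi_j,\label{psi}\\
\big|U(t_j,t_i)f-\langle f,\psi_i\rangle\Phi_j\big|\le Ce^{-\gamma(j-i)}\langle f,\psi_i\rangle\Phi_j.\label{sep}
\end{gather}
Moreover, $p_{j-1},q_j\le C$ everywhere and $p_{j-1},q_j\ge c$ on $B_j$.
\end{lemma}

\begin{proof}
The last statement follows from Lemma \ref{std}(a),(b), applied to $U$ and to its adjoint. By Lemma \ref{std}(d), $U_jf$ is comparable to a multiple of $p_j$. Integration identifies the multiple, and duality gives the adjoint version:
\begin{equation}\label{rank}
U_jf\asymp\langle f,q_j\rangle p_j,\qquad U_j^*f\asymp\langle f,p_j\rangle q_j\qquad(f\ge0).
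\end{equation}
Hence $\Phi_j\asymp\Gamma_jp_{j-1}$. Since $\langle p_{j-1},q_j\rangle\asymp1$, we get $\Gamma_{j+1}\asymp\langle\Phi_j,q_j\rangle\asymp\Gamma_j$. The bound $\Gamma(t)\le e^{\lambda(t-s)}\Gamma(s)$ takes care of intermediate times.

For $i<J$ put $\psi_i^J=U(t_J,t_i)^*1/\langle\Phi_J,1\rangle$. By \eqref{rank} it is comparable to a multiple of $q_i$, and $\langle\Phi_i,\psi_i^J\rangle=1$. So $\psi_i^J\asymp q_i/\Gamma_i$. Weak limits along a diagonal subsequence give $\psi_i$, and we set $\psi(s)=U(t_i,s)^*\psi_i$ for $s\le t_i$.

Let $g_j=U(t_j,t_i)f/\Phi_j$ on $D(t_j)$. Its mean with respect to the probability density $\Phi_j\psi_j$ is $\langle f,\psi_i\rangle$. By \eqref{rank}, $g_{i+1}\asymp\langle f,\psi_i\rangle$. Also $g_{j+1}=\Pi_jg_j$, where $\Pi_jg=U_j(g\Phi_j)/\Phi_{j+1}$. This operator satisfies $\Pi_j1=1$ and, by \eqref{rank}, $\Pi_jg\ge c\langle g,\Phi_j\psi_j\rangle$ for $g\ge0$. So it preserves upper and lower bounds and reduces oscillations by the factor $1-c$. This proves \eqref{psi} and \eqref{sep}.
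\end{proof}

Taking $f=1$ in \eqref{psi}, we obtain
\begin{equation}\label{coc}
\|U(t_j,t_i)1\|_\infty\asymp\Gamma_j/\Gamma_i .
\end{equation}

Finally we estimate the effect of enlarging the refuge, using Hadamard's device of deforming it along a vector field.

\begin{lemma}\label{enl}
For small $\delta$ there are moving domains $D^\delta(t)\subset\Omega$ containing $\{d<3\delta\}$, whose solution operators satisfy, on short intervals,
$$\int_\Omega\big(U^\delta(t,s)1-U(t,s)1\big)\le C\delta,\qquad U^\delta(t,s)1\le C(\xi+\delta)^\sigma .$$
Near $\Sigma(t)$ the second bound holds with $\sigma=1$.
\end{lemma}

\begin{proof}
Glue the axes of the interior cones of $E$ with a partition of unity. This gives $X\in C_c^\infty(\mathcal B;\R^N)$ with $B(y-\delta X(y),c\delta)\subset E$ for all $y\in\overline E$ and small $\delta$. Multiplying $X$ by a constant, we can make $c$ as large as we wish. The diffeomorphism $T_\delta=(I-\delta X)^{-1}$ satisfies $\|T_\delta-I\|_{C^3}\le C\delta$, and $T_\delta E$ contains the $c\delta/2$-neighborhood of $\overline E$. So $D^\delta(t)=h(t,T_\delta E)$ contains $\{d<3\delta\}$.

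The distance to the complement of $D^\delta(t)$ is at most $\xi+C\delta$. Hence the pointwise bounds follow from Lemma \ref{std}(a) for the map $h(t,T_\delta\,\cdot)$.

Pull $U1$ and $U^\delta1$ back to $E$, by $h$ and by $h(t,T_\delta\,\cdot)$ respectively. We get two solutions $w,w^\delta$ of problems of the form \eqref{pull}, with the same initial value. The coefficients and the Jacobians differ by $O(\delta)$ in $L^\infty$. The energy estimate for $w^\delta-w$ gives
$$\|w^\delta(t)-w(t)\|_{L^2(E)}\le C\delta\|\nabla w\|_{L^2((s,t)\times E)}\le C\delta,$$
and the integral bound follows.
\end{proof}

\section{The growth law}\label{s3}

We can now state the main result.

\begin{theorem}\label{T1}
Let $u$ be a solution of \eqref{eq} and $M(t)=\|u(t)\|_\infty$.
\begin{itemize}
\item[(i)] For all $t\ge0$,
$$c\exp\Big(c\int_0^t\ell(M(s))\,ds\Big)\le\frac{M(t)}{\Gamma(t)}\le C\exp\Big(C\int_0^t\ell(M(s))\,ds\Big).$$
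\item[(ii)] If {\rm(P)} holds, then for all $t\ge0$,
$$M(t)\asymp\Gamma(t)\Big(1+\int_0^t\Gamma(s)^{-\theta}ds\Big)^{1/\theta}.$$
\item[(iii)] Suppose that $\Gamma(t)\ge ce^{ct}$. Then $M\asymp\Gamma$ if and only if $\int_0^1|\log\nu(r)|\,dr<\infty$.
\end{itemize}
\end{theorem}

The proof follows the \emph{amplitude}
$$a(t)=\langle u(t),\psi(t)\rangle .$$
It is nondecreasing because $u(t)\ge U(t,s)u(s)$, and
\begin{equation}\label{incr}
a_{j+1}-a_j=\langle u_{j+1}-U_ju_j,\psi_{j+1}\rangle .
\end{equation}
The function $u_{j+1}-U_ju_j$ is the part of the population that has been outside the refuge during the last step. We first bound it from above.

\begin{lemma}\label{up}
Let $v\ge0$ be a solution on a short interval $(s,t)$, with $\|v(s)\|_\infty\le M$ and $M\ge1$. Then
\begin{gather}
\|v(t)-U(t,s)v(s)\|_{L^1(\Omega)}\le CM\ell(M),\label{up1}\\
v(t)\le CM\big(\xi+\ell(M)\big)^\sigma\quad\text{in }\Omega.\label{up2}
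\end{gather}
Near $\Sigma(t)$, \eqref{up2} holds with $\sigma=1$.
\end{lemma}

\begin{proof}
Let $\delta=\min\{\ell(M),\delta_1\}$, where $\delta_1$ is a small constant with $\delta_1^2\le(t-s)/2$. Then $H(\delta)\le CM\ell(M)$. Put $s'=s+\delta^2$. By Lemma \ref{KO}, $v\le CH(\delta)$ outside $D^\delta$ during $[s',t]$. Comparison in $D^\delta$ gives
\begin{equation}\label{cmp}
v(t)\le U^\delta(t,s')v(s')+CH(\delta)\quad\text{in }\Omega .
\end{equation}
With Lemma \ref{enl}, this proves \eqref{up2}.

Let $G=e^{\delta^2(\Delta+\lambda)}$ be the solution operator in $\R^N$. Then $v(s')\le Gv(s)$, and the operator $U^\delta(t,s')G-U(t,s)$ is positive. So \eqref{cmp} yields
$$0\le v(t)-U(t,s)v(s)\le M\big(e^{\lambda\delta^2}U^\delta(t,s')1-U(t,s)1\big)+CH(\delta).$$
By Lemma \ref{enl}, the integral of the expression in parentheses is at most
$$C\delta+\int_\Omega U(t,s')\big(e^{\lambda\delta^2}-U(s',s)1\big)\le C\delta+C\int_{D(s')}\big(1-e^{-\lambda\delta^2}U(s',s)1\big).$$
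If $\xi=\xi(s',x)\ge\delta$, the ball $B(x,\xi/2)$ stays in the refuge during $(s,s']$. Comparing there with the caloric function $4\xi^{-2}\big(|x'-x|^2+2N(t'-s)\big)$, we see that the last integrand is at most $C\delta^2/\xi^2$ at $x$. It is also at most $1$. Since $|\{0<\xi<r\}|\le Cr$ for all $r$, the integral is at most $C\delta$. This proves \eqref{up1}.
\end{proof}

Next we show that the amplitude controls the whole solution.

\begin{lemma}\label{amp}
For $j\ge1$ we have $M_j\asymp a_j\Gamma_j$ and $u_j\ge cM_j$ on $B_j$. Moreover $M(t)\asymp M_j$ on $[t_j,t_{j+1}]$.
\end{lemma}

\begin{proof}
Let $m_j=a_j\Gamma_j$. By \eqref{psi}, $m_j\asymp\langle u_j,q_j\rangle=\|U_ju_j\|_{L^1}$. Hence $c\le m_j\le CM_j$, by \eqref{pers}. Since $a$ is nondecreasing, $m_{j+1}\ge cm_j$. From \eqref{basic} and \eqref{up1},
$$M_{j+2}\le C\|u_{j+1}\|_{L^1}\le Cm_j+CM_j\ell(M_j),\qquad\text{so}\qquad \frac{M_{j+2}}{m_{j+2}}\le C+C\ell(M_j)\frac{M_j}{m_j}.$$
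If $M_j$ exceeds a suitable constant, then $C\ell(M_j)\le1/2$. Otherwise $M_j/m_j$ and $\ell(M_j)$ are bounded. Therefore the sequence $M_j/m_j$ is bounded, and $M_j\asymp m_j$.

It follows that $M_{j+1}\ge cM_j$, and \eqref{basic} gives $M(t)\asymp M_j$. Finally, by \eqref{rank}, $u_{j+1}\ge U_ju_j\ge cm_jp_j\ge cM_{j+1}$ on $B_{j+1}$. For $u_1$ we use \eqref{pers}.
\end{proof}

The last lemma shows that the solution does overflow the refuge.

\begin{lemma}\label{low}
There is $r_1>0$ with the following property. If $t\ge t_1+\tau$ is regular, $0<r\le r_1$ and $d(t,x)\le r/8$, then
$$u\ge c\min\{M(t)r^\kappa,H(3r)\}\quad\text{in }Q_{r/2}(t,x).$$
If $x\in\Sigma(t)$, this holds with $\kappa=1$.
\end{lemma}

\begin{proof}
Let $t_j$ be the last grid point with $t_j\le t-\tau$, and let $t'=t-r^2\ge t-\tau/2$. The interval $(t_j,t)$ is short. By Lemmas \ref{amp} and \ref{std}(b), $u(t')\ge cM(t)\,\xi(t',\cdot)^\kappa$, with $\kappa=1$ near $\Sigma(t')$. The refuge has the uniform cone property and moves by $O(r^2)$ during $[t',t]$. So $B(x,r/2)$ contains a ball $B'$ of radius $cr$ on which $\xi(t',\cdot)\ge cr$. Thus $u(t')\ge L$ on $B'$, where $L=c\min\{M(t)r^\kappa,H(3r)\}$.

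In $Q_r(t,x)$ we have $d\le3r$, and therefore $nL^{\rho-1}\le C_1r^{-2}$. Let $z$ solve $z_t-\Delta z+C_1r^{-2}z=0$ in $Q_r(t,x)$, with zero lateral values and $z(t')=L\chi_{B'}$. Since $0\le z\le L$, it is a subsolution of the equation in \eqref{eq}. Hence $u\ge z$. By scaling, $z\ge cL$ in $Q_{r/2}(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\ell_j=\ell(M_j)$, which is bounded by \eqref{pers}. We claim that
\begin{equation}\label{rec}
a_{j+1}-a_j\asymp\frac{M_j\ell_j}{\Gamma_j}\asymp a_j\ell_j\qquad(j\ge1).
\end{equation}
The second relation is Lemma \ref{amp}. The upper bound in the first follows from \eqref{incr}, \eqref{up1} and \eqref{psi}.

For the lower bound, consider $R(t)=u(t)-U(t,t_j)u_j\ge0$. It solves the linear equation in the refuge and equals $u$ on $\partial D(t)$. Apply Lemma \ref{low} with $r=\min\{\ell_j/3,r_1\}$. It gives $R\ge cM_j\ell_j$ on $\Sigma(t)$ for $t_{j+1}-\tau<t<t_{j+1}$. By Lemma \ref{std}(c), $R(t_{j+1})\ge cM_j\ell_j$ on $B_{j+1}$, where $\psi_{j+1}\ge c/\Gamma_j$. This proves \eqref{rec}.

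From \eqref{rec} we get $\log(a_{j+1}/a_j)\asymp\ell_j$. Summing over $j$ and using Lemma \ref{amp}, we obtain (i).

Under (P), \eqref{rec} reads $a_{j+1}-a_j\asymp a_j^{1-\theta}\Gamma_j^{-\theta}$. Since $a_{j+1}\asymp a_j$, this is equivalent to
$$a_{j+1}^\theta-a_j^\theta\asymp\Gamma_j^{-\theta}.$$
Summing over $j$, we obtain (ii).

In the situation of (iii) we have $ce^{ct}\le M(t)\le Ce^{\lambda t}$. By (i), $M\asymp\Gamma$ if and only if $\int_0^\infty\ell(e^s)\,ds<\infty$. Now $\ell(e^s)>r$ exactly when $(\rho-1)s<-\log\big(r^{\rho+1}\nu(r)\big)$. Fubini's theorem completes the proof.
\end{proof}

\begin{remark}
Under (P), the solutions are bounded if and only if $\Gamma(t)\le Ce^{-c(t-s)}\Gamma(s)$ for all $t\ge s$. Sufficiency is clear from (ii). Conversely, let $I(t)=1+\int_0^t\Gamma^{-\theta}$. If $M$ is bounded, then $M\asymp1$, so $I'=\Gamma^{-\theta}\asymp I$, and the estimate follows.
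\end{remark}

We illustrate the theorem with three examples, all under (P) and for large $t$.

\begin{example}[Periodic motions]
Let the motion have period $T$, as for the rotating sector of \cite{AMS}. Choose a periodic grid. By \eqref{coc}, $k\mapsto\log\Gamma(kT)$ is additive up to a bounded error. Hence $\Gamma(t)\asymp e^{(\lambda-\Lambda)t}$ for a number $\Lambda$ that depends only on the motion. This is the principal periodic eigenvalue of the moving domain. Then
$$M(t)\asymp1\ \text{ if }\lambda<\Lambda,\qquad M(t)\asymp t^{1/\theta}\ \text{ if }\lambda=\Lambda,\qquad M(t)\asymp e^{(\lambda-\Lambda)t}\ \text{ if }\lambda>\Lambda .$$
\end{example}

\begin{example}[A ball of changing radius]\label{ball}
Let $D(t)=B(0,r(t))$ with $r''\in L^1(0,\infty)$. We use the classical substitution $\Phi=r^{-N/2}e^{-r'|x|^2/4r}\,w(t,x/r)$, see \cite{All} for the case of an interval. It gives $w_t=r^{-2}\Delta w+(\lambda+rr''|y|^2/4)w$ in the unit ball. Therefore
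$$\Gamma(t)\asymp\exp\int_0^t\big(\lambda-\lambda_1^{D(s)}\big)\,ds .$$
If $\lambda-\lambda_1^{D(t)}=-(1+t)^{-p}$ with $0<p<1$, then $M(t)\asymp t^{p/\theta}$. So the solutions tend to infinity although every frozen problem has bounded solutions. If $\lambda-\lambda_1^{D(t)}=p/(1+t)$ with $p\in\R$, then
$$M(t)\asymp t^{1/\theta}\ \text{ if }p\theta<1,\qquad M(t)\asymp(t\log t)^{1/\theta}\ \text{ if }p\theta=1,\qquad M(t)\asymp t^{p}\ \text{ if }p\theta>1 .$$
\end{example}

\begin{example}[Grow-up depends on the nonlinearity]
Given $\theta_0\in(0,1)$, we construct a refuge and a value of $\lambda$ such that the solutions are unbounded for all $\rho$ and $\alpha$, but $M(t)\to\infty$ if and only if $\theta\le\theta_0$. Put
$$g(t)=\dist\big(t,\{2^k:k\ge0\}\big),\qquad P(t)=\theta_0^{-1}\log(1+g(t))-\log(1+t).$$
Then $|P'|\le A=1+1/\theta_0$. Take concentric balls $B^-\subset B^+\Subset\Omega$ and a value of $\lambda$ with $\lambda_1^{B^+}+A<\lambda<\lambda_1^{B^-}-A$. By \eqref{coc}, if $T$ is large, holding the refuge at $B^+$ for a time $T$ multiplies $\Gamma$ by at least $e^{AT}$. Holding it at $B^-$ multiplies $\Gamma$ by at most $e^{-AT}$. On $(kT,(k+1)T]$ choose $B^+$ if $\log\Gamma(kT)\le P(kT)$, and $B^-$ otherwise. Then $\log\Gamma-P$ is bounded, and so
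$$M(t)^\theta\asymp e^{\theta P(t)}+\int_0^t\Big(\frac{1+g(t)}{1+g(s)}\Big)^{\theta/\theta_0}\Big(\frac{1+s}{1+t}\Big)^\theta ds .$$
If $\theta\le\theta_0$, the right side is at least $c\int_{t/2}^t(1+g)^{-1}\ge c\log t$. If $\theta>\theta_0$, it is at most $C\sum_{i\le k}2^{\theta(i-k)}\le C$ at $t=2^k$, and it is at least $c2^k$ at $t=3\cdot2^{k-1}$.
\end{example}

\section{The grow-up set}\label{s4}

Theorem \ref{T1} tells us at which times a solution is large. We now describe the solution at those times. Let $u^m$ be the solution with $u_0\equiv m$, and let
$$Z=\lim_{m\to\infty}u^m .$$
This function is infinite in $D(t)$, because $u^m\ge m\Phi$. If there are no jumps, Lemma \ref{KO} and parabolic estimates show that it is finite and solves the equation outside $K(t)$. It plays the role of the metasolution of the autonomous theory.

\begin{theorem}\label{T2}
Let $u$ be a solution of \eqref{eq}, and let $T$ run through a sequence of regular times along which $M(T)\to\infty$.
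\begin{itemize}
\item[(i)] We have $\|u(T)-a(T)\Phi(T)\|_\infty=o(M(T))$. In particular,
$$\frac{u(T)}{M(T)}-\frac{\Phi(T)}{\Gamma(T)}\to0\quad\text{uniformly in }\Omega .$$
\item[(ii)] For points $x_T\in\Omega$, we have $u(T,x_T)\to\infty$ if and only if $\dist(x_T,K(T))\to0$.
\item[(iii)] If {\rm(P)} holds and there are no jumps, then for every $\varepsilon>0$, $u(T)/Z(T)\to1$ uniformly in $\{x\in\Omega:d(T,x)\ge\varepsilon\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We begin with an $L^1$ estimate on the grid. Put $f_1=u_1$ and $f_i=u_i-U_{i-1}u_{i-1}\ge0$ for $i\ge2$. Then
$$u_j-a_j\Phi_j=\sum_{i=1}^j\big(U(t_j,t_i)f_i-\langle f_i,\psi_i\rangle\Phi_j\big),$$
where the term with $i=j$ is $f_j-\langle f_j,\psi_j\rangle\Phi_j$. By \eqref{rec}, $\langle f_i,\psi_i\rangle\le Ca_j\ell_i$ for $i\le j$. We use \eqref{sep} for $i<j$ and \eqref{up1} for $i=j$, and get
$$\|u_j-a_j\Phi_j\|_{L^1}\le CM_j\sum_{i=1}^je^{-\gamma(j-i)}\ell_i .$$
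The $\ell_i$ are bounded, and $M_{j-k}\ge C^{-k}M_j$ by \eqref{basic}. So the sum tends to $0$ as $M_j\to\infty$.

Now let $t_j$ be the last grid point with $t_j\le T-\tau$. Put $t'=T-\tau/2$ and $z=u-a_j\Phi$. By the previous estimate and \eqref{up1}, $\|z(t')\|_{L^1}=o(M(T))$. By \eqref{up2}, during $[t',T]$ we have $0\le z\le CM_j\ell_j^\sigma=o(M(T))$ outside $D(t)$. Inside $D(t)$, $z$ solves the linear equation. Hence
$$\|z(T)\|_\infty\le\big\|U(T,t')|z(t')|\,\big\|_\infty+CM_j\ell_j^\sigma\le C\|z(t')\|_{L^1}+CM_j\ell_j^\sigma=o(M(T)).$$
Finally $a(T)/a_j\to1$, by \eqref{rec}. This proves (i).

(ii) If $d(T,x_T)\to0$, Lemma \ref{low} gives $\liminf u(T,x_T)\ge cH(3r)$ for every small $r$, and $H(0+)=\infty$. If $d(T,x_T)$ is bounded below along a subsequence, then $u(T,x_T)$ is bounded along it, by Lemma \ref{KO}.

(iii) We may assume $\varepsilon\le r_0/2$. Fix an integer $J$ and put $\delta=2^{-J}\varepsilon$. By \eqref{basic}, eventually $T-J\ge t_1+1$ and $M\ge\delta^{-\kappa-\beta}$ on $[T-J,T]$. Let $m\ge\|u_0\|_\infty$. We claim that on this time interval
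\begin{equation}\label{two}
c\,d^{-\beta}\varphi_1\le u\le u^m\le C\,d^{-\beta}\varphi_1\qquad\text{where }d\ge\delta,
\end{equation}
with $c,C$ independent of $J$, $\delta$, $m$ and $T$. The lower bound is Lemma \ref{low} with $r=8d$ when $d\le r_1/8$, and it is \eqref{pers} otherwise. The upper bound is Lemma \ref{KO}, together with the gradient estimate at $\partial\Omega$.

For $0\le i\le J$ define
$$\mu_i=\sup\{u^m/u:\ T-J+i\le t\le T,\ d\ge2^i\delta\}.$$
Then $1\le\mu_i\le C$. Take a point $(t,x)$ in the set that defines $\mu_{i+1}$, and put $z=\mu_iu-u^m$. We show that $z(t,x)\ge c(\mu_i-1)u(t,x)$.

If $\dist(x,\partial\Omega)\ge r_0/4$, take $r=\min\{d(t,x)/4,r_1\}$, decreasing $r_1$ if necessary. The cylinder $Q_r(t,x)$ lies in the set that defines $\mu_i$. By \eqref{two}, Lemma \ref{imp} applies with $L=d(t,x)^{-\beta}$ and gives the inequality.

Otherwise we work in the collar $\{\dist(\cdot,\partial\Omega)<r_0/2\}$ during $[t-1,t]$. There $z\ge0$, $n\asymp1$ and $u\asymp\varphi_1$. So \eqref{zineq} gives $z_t-\Delta z+Cz\ge c(\mu_i-1)\varphi_1^\rho$. By Hopf's lemma, $z(t,x)\ge c(\mu_i-1)\varphi_1(x)$, and the inequality follows again.

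Therefore $\mu_{i+1}-1\le(1-c)(\mu_i-1)$. Letting $m\to\infty$, we obtain
$$1\le Z(T)/u(T)\le1+C(1-c)^J\qquad\text{where }d\ge\varepsilon .$$
Since $J$ is arbitrary, the proof is complete.
\end{proof}

\section{Dependence on the initial data}\label{s5}

Whether a solution is bounded does not depend on its initial datum \cite{AMS}. By Theorem \ref{T1}(ii), neither does its order of magnitude. The next result decides whether the datum is visible at leading order.

\begin{theorem}\label{T3}
Assume {\rm(P)}.
\begin{itemize}
\item[(i)] If $\int_0^\infty\Gamma^{-\theta}=\infty$, then any two solutions $u,v$ of \eqref{eq} satisfy
$$\frac{\|u(t)-v(t)\|_\infty}{\|u(t)\|_\infty}\to0\qquad\text{as }t\to\infty .$$
\item[(ii)] If $\int_0^\infty\Gamma^{-\theta}<\infty$, then $\Gamma(t)\to\infty$, and there is $a_\infty(u_0)\in(0,\infty)$ such that
$$\|u(t)-a_\infty(u_0)\Phi(t)\|_\infty=o(\Gamma(t))$$
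as $t\to\infty$ through regular times. If $u_0\ge v_0$ and $u_0\ne v_0$, then $a_\infty(u_0)>a_\infty(v_0)$.
\end{itemize}
\end{theorem}

Thus tending to infinity is not enough to keep a memory of the datum. In the last family of Example \ref{ball} all solutions tend to infinity, and the datum is remembered only when $p\theta>1$.

\begin{proof}
(ii) The series $\sum\Gamma_j^{-\theta}$ converges, so $\Gamma\to\infty$. By Theorem \ref{T1} and Lemma \ref{amp}, $a(t)$ increases to a finite limit $a_\infty$, and $M\asymp\Gamma$. The expansion follows from Theorem \ref{T2}(i). For ordered distinct data, $\langle u-v,\psi\rangle$ is nondecreasing, and it is positive at $t_1$ by the strong maximum principle.

(i) Comparing both solutions with the one that starts from $\max\{u_0,v_0\}$, we may assume $u\ge v$. For $t\ge t_1$, the number $\mu(t)=\sup_\Omega u(t)/v(t)$ is finite by Hopf's lemma. It is nonincreasing because $\mu v$ is a supersolution. In particular $\|v(t)\|_\infty\asymp M(t)$. We distinguish two cases.

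\emph{Case 1: $\liminf M(t)<\infty$.} Here we use the classical argument for concave nonlinearities, as in \cite{RV,BNR}. There are infinitely many intervals $[t_j,t_{j+1}]$ on which $v$ is bounded by a fixed constant. On them we apply \eqref{zineq} to $z=\mu(t_j)v-u$. The potential is bounded. By \eqref{pers}, the source is at least $c(\mu(t_j)-1)$ on a fixed ball close to $\partial\Omega$. Hence
$$z(t_{j+1})\ge c(\mu(t_j)-1)\varphi_1\ge c(\mu(t_j)-1)v_{j+1}.$$
So $\mu-1$ is reduced by a fixed factor infinitely often, and $\mu(t)\to1$.

\emph{Case 2: $M(t)\to\infty$.} Let $a_j$ and $b_j$ be the amplitudes of $u$ and $v$. Put $\mu_j=a_j/b_j\in[1,C]$, and $\ell_j=M_j^{-\theta}$ as before. By Theorem \ref{T1}(ii) and Lemma \ref{amp}, $a_j\to\infty$. Then \eqref{rec} gives $\sum\ell_j=\infty$.

Let $S_j$ be the solution map of \eqref{eq} from $t_j$ to $t_{j+1}$. For $f\ge0$ define
$$F_j(f)=\langle S_jf-U_jf,\psi_{j+1}\rangle ,$$
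so that $a_{j+1}=a_j+F_j(u_j)$ and $b_{j+1}=b_j+F_j(v_j)$. The functional $F_j$ is monotone, since $S_jg-S_jf\ge U_j(g-f)$ for $g\ge f$. It is subadditive, since $S_j(f+g)\le S_jf+S_jg$. By \eqref{up1},
$$F_j(f)\le C(1+\|f\|_\infty)^{1-\theta}/\Gamma_j .$$
By Theorem \ref{T2}(i), the function $g_j=(u_j-\mu_jv_j)_+$ satisfies $\|g_j\|_\infty=o(M_j)$. Therefore
\begin{equation}\label{F1}
F_j(u_j)\le F_j(\mu_jv_j)+F_j(g_j)\le F_j(\mu_jv_j)+o(M_j\ell_j/\Gamma_j).
\end{equation}

Next let $w$ be the solution with $w(t_j)=\mu_jv_j$, and let $z=\mu_jv-w\ge0$. Take $j$ large, $t_{j+1}-\tau<t<t_{j+1}$, $x\in\Sigma(t)$ and $r=\ell_j/3$. By \eqref{up2} and Lemma \ref{low}, $v\asymp L:=M_j\ell_j$ in $Q_{r/2}(t,x)$. In this cylinder $nL^{\rho-1}\le Cr^{-2}$. The opposite inequality holds on a ball of radius $cr$ at distance $cr$ from the refuge. By Lemma \ref{imp}, $z\ge c(\mu_j-1)M_j\ell_j$ on $\Sigma(t)$. By Lemma \ref{std}(c), the same bound holds for $z(t_{j+1})$ on $B_{j+1}$. Consequently
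\begin{equation}\label{F2}
\mu_jF_j(v_j)-F_j(\mu_jv_j)=\langle z(t_{j+1}),\psi_{j+1}\rangle\ge c(\mu_j-1)M_j\ell_j/\Gamma_j .
\end{equation}

Combining \eqref{F1} and \eqref{F2}, we get
$$a_{j+1}\le\mu_jb_{j+1}-\big(c(\mu_j-1)-o(1)\big)M_j\ell_j/\Gamma_j .$$
Dividing by $b_{j+1}\asymp M_j/\Gamma_j$, we arrive at
$$\mu_{j+1}-1\le(1-c\ell_j)(\mu_j-1)+o(\ell_j).$$
Since $\sum\ell_j=\infty$, it follows that $\mu_j\to1$. By Theorem \ref{T2}(i), $\|u_j-v_j\|_\infty=o(M_j)$. As $u-v$ is a subsolution of the linear equation in $\Omega$, the same holds at intermediate times.
\end{proof}

\section{Exact rates}\label{s6}

In this section there are no jumps and $\partial E_0$ is smooth, so we may take $\Sigma(t)=\partial D(t)$. We assume that
$$n=b(t,x)\,d^\alpha\quad\text{outside }K(t),$$
where $b\asymp1$ is uniformly continuous on $[0,\infty)\times\overline\Omega$. Let $w_*$ be the unique positive solution of
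$$w''=y^\alpha w^\rho\ \ (y>0),\qquad w'(0)=-1,\qquad w(\infty)=0,$$
and put $c_*=w_*(0)$. For $\alpha=0$ one finds $c_*=((\rho+1)/2)^{1/(\rho+1)}$.

\begin{theorem}\label{T4}
Let $u$ be a solution of \eqref{eq} with $M(t)\to\infty$. Then, uniformly on $\partial D(t)$,
\begin{equation}\label{bdry}
u=(c_*+o(1))\,b^{-\theta/(\rho-1)}\big(a(t)|\nabla\Phi|\big)^{1-\theta}\qquad\text{as }t\to\infty .
\end{equation}
If moreover $\int_0^\infty\Gamma^{-\theta}=\infty$, then $u(t)=A(t)\Phi(t)+o(M(t))$ uniformly in $\Omega$, where
$$A(t)=\Big(\theta c_*\int_1^t\int_{\partial D(s)}b^{-\theta/(\rho-1)}\,|\nabla\Phi|^{1-\theta}\,|\nabla\psi|\,dS\,ds\Big)^{1/\theta}.$$
\end{theorem}

\begin{proof}
Take $T\to\infty$ and $x_T\in\partial D(T)$, and write $M=M(T)$ and $\ell=M^{-\theta}$. During $[T-r_0,T]$ the function $z=u-a(T)\Phi$ is $o(M)$ uniformly, by Theorem \ref{T2}(i) and \eqref{rec}. By \eqref{up2} with $\sigma=1$, it lies in $[0,CM\ell]$ outside $D(t)$. Comparison in the refuge and Lemma \ref{std}(a) give
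\begin{equation}\label{match}
|z|\le o(M)\,\xi+CM\ell\qquad\text{in }[T-r_0/2,T]\times\Omega .
\end{equation}

Choose axes so that $y_N$ points along the outer normal at $x_T$. For $s\le0$ put
$$W_T(s,y)=\frac{u(T+\ell^2s,x_T+\ell y)}{M\ell}.$$
The rescaled refuge converges to the half space $\{y_N<0\}$. By parabolic estimates, $a(T)\nabla\Phi/M$ is uniformly H\"older continuous up to the boundary during $[T-r_0/2,T]$. By Lemma \ref{std}(a),(b), its modulus is comparable to $1$ on the boundary. So, along a subsequence,
$$a(T)|\nabla\Phi(T,x_T)|/M\to k\in(0,\infty),\qquad b(T,x_T)\to b_0 .$$
By \eqref{match} and interior estimates, we may also assume that $W_T\to W$ locally uniformly in $(-\infty,0]\times\R^N$. Using \eqref{match} and Lemma \ref{KO}, we find
\begin{gather*}
W_s-\Delta W=-b_0\,y_N^\alpha\chi_{\{y_N>0\}}W^\rho,\\
|W-k\max\{-y_N,0\}|\le C,\qquad 0\le W\le Cy_N^{-\beta}\ \text{ for }y_N>0 .
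\end{gather*}

There is at most one such $W$. Indeed, if $\widetilde W$ is another one, then $|W-\widetilde W|$ is bounded and subcaloric. Comparison in $\{y_N<R,\ s>-S\}$ gives
$$|W-\widetilde W|\le CR^{-\beta}+C\operatorname{erf}\Big(\frac{R-y_N}{2\sqrt{s+S}}\Big).$$
Letting $S\to\infty$ and then $R\to\infty$, we get $W=\widetilde W$.

Applying this to translates of $W$, we see that $W$ depends only on $y_N$. It is affine with slope $-k$ for $y_N<0$, and it is a rescaling of $w_*$ for $y_N>0$. The scaling gives $W(0)=c_*b_0^{-\theta/(\rho-1)}k^{1-\theta}$. Since every sequence has such a subsequence, \eqref{bdry} follows.

The function $\psi$ solves $-\psi_t-\Delta\psi=\lambda\psi$ in $D(t)$ and vanishes on $\partial D(t)$. Green's formula gives $a'(t)=\int_{\partial D(t)}u|\nabla\psi|\,dS$. By \eqref{bdry},
$$(a^\theta)'=(\theta c_*+o(1))\int_{\partial D(t)}b^{-\theta/(\rho-1)}|\nabla\Phi|^{1-\theta}|\nabla\psi|\,dS .$$
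If $\int_0^\infty\Gamma^{-\theta}=\infty$, then $a\to\infty$, and integration gives $a(t)/A(t)\to1$. We conclude with Theorem \ref{T2}(i).
\end{proof}

We end with the critical autonomous problem.

\begin{corollary}
Let $D(t)\equiv D$, $b=b(x)$ and $\lambda=\lambda_1^D$. Let $\varphi$ be the positive first eigenfunction in $D$ with $\|\varphi\|_{L^2}=1$, extended by zero. Then every solution of \eqref{eq} satisfies
$$t^{-1/\theta}u(t)\to\Big(\theta c_*\int_{\partial D}b^{-\theta/(\rho-1)}|\nabla\varphi|^{2-\theta}\,dS\Big)^{1/\theta}\varphi\qquad\text{uniformly in }\Omega .$$
\end{corollary}

\begin{proof}
Here $\Phi(t)\to\langle1,\varphi\rangle\varphi$ in $C^1(\overline D)$, and \eqref{sep} identifies $\psi$ as $\varphi/\langle1,\varphi\rangle$. So $\Gamma\asymp1$, and $M(t)\asymp t^{1/\theta}$ for large $t$ by Theorem \ref{T1}. Now apply Theorem \ref{T4}.
\end{proof}

\end{document}
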